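\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}
\newtheorem{question}{Question}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VNC}{\mathbf{VNC}}
\newcommand{\NC}{\mathbf{NC}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{\mathbf{rank}}
\DeclareMathOperator{\Ker}{\mathbf{ker}}
\DeclareMathOperator{\df}{def}

\title{On min-max theorems over bounded arithmetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{FS}, Fern\'andez and Soltys treated the theorems of K\"onig, Hall, Menger and Dilworth by polynomial-time reasoning, and asked whether such min-max reasoning can be brought down from extended Frege to quasipolynomial Frege. We answer the question affirmatively. We show that the bounded arithmetic $\VNC^{3}$ proves Edmonds' intersection theorem for matroids represented over $\QQ$; that is, it proves that there exist a common independent set $I$ and a set $U$ with
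\[\#I=r_{1}(U)+r_{2}(E\setminus U).\]
The main step is that $\VNC^{2}$ can minimize any sum of linear rank functions and a modular function, and prove that the minimum is global. It rests on the formalization of Mulmuley's rank algorithm by Ken and Kuroda \cite{KK} and on a determinant-free analysis of a variant of the matching criterion of \cite{CGGRT}.

It follows that $\VNC^{3}$ proves the four theorems above and, for unary weights, Egerv\'ary's theorem and the max-flow min-cut theorem. Their propositional translations have quasipolynomial-size Frege proofs.
\end{abstract}

\section{Introduction}\label{intro}
Whether the Frege system can efficiently simulate the extended Frege system is a basic open problem of proof complexity. Natural test cases are combinatorial principles whose usual proofs follow a long sequential computation \cite{BBP}. Several of them have turned out to have quite different proofs, which give:
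\begin{itemize}
\item polynomial-size Frege proofs of the pigeonhole principle \cite{Buss};
\item quasipolynomial-size Frege proofs of Frankl's theorem \cite{ABB};
\item quasipolynomial-size Frege proofs of the determinant identities \cite{HT,TC} and of the basic properties of matrix rank \cite{KK}.
\end{itemize}

The min-max theorems of combinatorial optimization have stayed outside this list. Their feasible proofs improve a solution one step at a time, for linearly many steps. L\^e and Cook \cite{LC} proved Hall's theorem and the correctness of the Hungarian algorithm in the polynomial-time theory $\mathbf{VPV}$. Fern\'andez and Soltys \cite{FS} treated K\"onig's theorem and its relatives in the theory $\mathbf{LA}$ with $\Sigma^{B}_{1}$-induction, which again corresponds to extended Frege. They asked \cite[\S I]{FS} whether the linear-algebraic techniques of \cite{HT} could lower the complexity of min-max reasoning to quasipolynomial Frege. We show that they can.

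For a precise statement we use the theories $\VNC^{k}$ of Cook and Nguyen \cite{CN}. They capture reasoning with circuits of depth $O(\log^{k}n)$, and their theorems translate into quasipolynomial-size Frege proofs. Our results are the following. Weights and capacities are written in unary.
\begin{enumerate}
\item $\VNC^{2}$ proves that every sum of linear rank functions and a modular function attains its minimum (Corollary \ref{minimize}). In particular, it proves that minimum cuts, and minimum vertex covers of bipartite graphs, exist.
\item $\VNC^{3}$ proves the matroid intersection theorem \cite{Edmonds} and its weighted form \cite{Frank} for matroids represented over $\QQ$ (Theorems \ref{edmonds} and \ref{frank}).
\item $\VNC^{3}$ proves the theorems of K\"onig, Hall, Egerv\'ary, Dilworth and Menger, and the max-flow min-cut theorem (Theorem \ref{classical}). Hence they have quasipolynomial-size Frege proofs (Corollary \ref{frege}).
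\end{enumerate}
To our knowledge, Hall's theorem was not known to be provable in any $\VNC^{k}$.

We always prove the strong form of a min-max theorem, which says that a primal and a dual solution of the same value \emph{exist}. Existence is the difficult part, since maximization over strings is not among the axioms of these theories. (If a maximum matching is given, a cover of the same size is found by a single reachability computation.) We also prove Menger's theorem for all digraphs, whereas \cite{FS} considers a restricted version.

The idea we take from Ken and Kuroda \cite{KK} is the following. By verifying Mulmuley's algorithm \cite{Mulmuley} in $\VNC^{2}$, they replace the assertion that a linear system has a solution, which involves a string quantifier, by a provably equivalent $\Sigma^{B}_{0}$-formula. Induction and maximization then apply to it. We remove quantifiers over \emph{subsets} in the same way, by proving that a set violating a Hall-type condition exists if and only if a certain linear system has a nonzero solution.

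A criterion of this kind is the basis of the recent theorem of Chatterjee, Ghosh, Gurjar, Raj and Thierauf \cite{CGGRT} that bipartite matching and linear matroid intersection, including the search versions, are in $\NC$; see also Kopparty and Saraf \cite{KS}. These works do not address provability, and their analyses invoke Hall's theorem or its generalizations, which are the very statements we have to prove. Our argument therefore stays on the dual side until its last step. We repeatedly refine two ordered partitions of the ground set while preserving the Hall-type condition, until a solution can be written down by a formula. No matching, polytope or optimal face is assumed to exist along the way.

We proceed as follows.

In \S\ref{prelim}, we fix the theories and collect the linear algebra we need.

In \S\ref{criterion}, we prove the criterion and the minimization principle in $\VNC^{2}$.

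In \S\ref{splitting}, we use the principle to split a weight function between two matroids.

In \S\ref{bases}, we choose the weights and construct a common base in $\VNC^{3}$.

In \S\ref{applications}, we derive the classical theorems and the Frege upper bounds.

Open questions are collected in \S\ref{open}. The Appendix proves a technical lemma on iteration.

\section{Acknowledgement of earlier ideas}
The linear system of \S\ref{criterion} is a variant of those in \cite{CGGRT,KS}, which go back to the folded Wronskians of Guruswami and Kopparty \cite{GK}. We separate degrees by a diagonal matrix of powers of $X$, as Mulmuley does, and replace the Wronskian by an induction on moments. The encoding by level sets in \S\ref{splitting} is a standard device (see for example \cite{Ishikawa}), and weight splitting is due to Frank \cite{Frank}. The doubling of the girth in \S\ref{bases} is due to Fenner, Gurjar and Thierauf \cite{FGT}, and for matroids to Gurjar and Thierauf \cite{GT}. Carrying it out one round at a time is the idea of Goldwasser and Grossman \cite{GG}, extended to matroids by Ghosh and Gurjar \cite{GhG}. The reductions in \S\ref{applications} are classical \cite{Schrijver}.

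\section{Preliminaries}\label{prelim}
We write $[k]=\{1,\ldots,k\}$. The cardinality of a set $S$ is $\#S$, its characteristic function is $\one_{S}$, and $|n|$ is the binary length of $n$. For a function $c$, we put $c(S):=\sum_{e\in S}c(e)$.

\subsection{The theories}
We follow \cite{CN}. There are two sorts: numbers, which are thought of as unary, and strings, which code finite sets, graphs, rationals and matrices. Ranks, weights and capacities are numbers. We code signed numbers in the obvious way.

$\VNC^{k}$ is $\mathbf{V}^{0}$ together with an axiom saying that every layered monotone circuit of fan-in two, width $n$ and depth $|n|^{k}$ can be evaluated. It has a universal conservative extension $\overline{\VNC^{k}}$ with symbols for the $\mathbf{FNC}^{k}$ functions. The extension proves comprehension, induction and minimization for $\Sigma^{B}_{0}$-formulae in its language \cite[Chapter IX]{CN}.

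\begin{convention}
We identify $\VNC^{k}$ with $\overline{\VNC^{k}}$, and $\Sigma^{B}_{0}$-formulae may contain the symbols of $\overline{\VNC^{2}}$. A theory in the heading of a statement is one in which the statement is proved. ``We can \emph{compute} $Y$'' means that $Y$ is the value of a function symbol of $\overline{\VNC^{2}}$ at the given data. Such functions can be composed a constant number of times, and applied to all members of a list simultaneously.
\end{convention}

$\VNC^{2}$ contains $\mathbf{VTC}^{0}$, so it handles counting, iterated sums and products of rationals, and division with remainder \cite{CN,Jerabek}. It also contains $\mathbf{VNL}$, so we can compute distances, shortest paths and connected components. We go beyond $\VNC^{2}$ only through the following lemma, which is proved in Appendix \ref{appendix}.

\begin{lemma}[$\VNC^{3}$]\label{iteration}
Fix a string function symbol $F$ of $\overline{\VNC^{2}}$. For all $m,t,X_{0},Y$, there is a sequence $X_{1},\ldots,X_{|m|}$ such that each $X_{i+1}$ consists of the first $t$ bits of $F(i,X_{i},Y)$.
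\end{lemma}

\subsection{Linear algebra}
All matrices have coefficients in $\QQ$, and an empty matrix has rank $0$. We use the results of \cite{KK}, which build on \cite{TC}, in the following form.

\begin{thm}[$\VNC^{2}$, {\cite[\S\S 9--10]{KK}}]\label{KKthm}
Given an $(n\times m)$-matrix $A$, we can compute:
\begin{enumerate}
\item a number $\rank(A)$, which satisfies $\rank(A)=\rank(A^{t})$;
\item $\rank(A)$ linearly independent columns of $A$ which span all its columns;
\item an $(m\times(m-\rank(A)))$-matrix $\Ker(A)$ whose columns form a basis of $\{x\mid Ax=0\}$.
\end{enumerate}
\end{thm}

Thus ``$Ax=0$ has a nonzero solution'' is equivalent to the $\Sigma^{B}_{0}$-formula $\rank(A)<m$, and when it holds we can compute such a solution. It holds whenever $n<m$. Hence $s+1$ vectors in the span of $s$ vectors are dependent, and dimension is well defined.

Let the columns of $A$ be indexed by $E=[m]$; we always assume $m\geq1$. For $U\subseteq E$, let $A|U$ be the submatrix with columns $U$, and put $r_{A}(U):=\rank(A|U)$. A \emph{rank function} is a function $r=r_{A}$, always given by the matrix $A$. A set $U$ is \emph{independent} if $r(U)=\#U$, and a \emph{base} if moreover $\#U=r(E)$.

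Adding a column raises the rank by $1$ if the column is outside the span, and by $0$ otherwise. Adding the elements of $U$ one at a time, we see by $\Sigma^{B}_{0}$-induction that
\begin{equation}\label{submodular}
0\leq r(Z\cup U)-r(Z)\leq r(Z'\cup U)-r(Z')\leq\#U\qquad(Z'\subseteq Z).
\end{equation}
The rank of a block diagonal matrix is the sum of the ranks of its blocks, since the union of their column bases is a column basis.

\begin{lemma}[$\VNC^{2}$]\label{minors}
Let $r=r_{A}$ and $Z\subseteq E$. We can compute matrices $A/Z$ and $A^{*}$ such that, for all $U\subseteq E$,
\[r_{A/Z}(U)=r(Z\cup U)-r(Z),\qquad r_{A^{*}}(U)=\#U+r(E\setminus U)-r(E).\]
\end{lemma}

\begin{proof}
Let $A$ have $n$ rows. Put $Q:=\Ker((A|Z)^{t})^{t}$ and $A/Z:=QA$. The map $y\mapsto yQ$ is a linear bijection from the left kernel of $(QA)|U$ to that of $A|(Z\cup U)$. Hence $n-r(Z)-r_{A/Z}(U)=n-r(Z\cup U)$.

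Put $A^{*}:=\Ker(A)^{t}$. The map $y\mapsto(yA^{*})^{t}$ is a linear bijection from the left kernel of $A^{*}|U$ to the space of solutions of $Ax=0$ which vanish on $U$. Hence $m-r(E)-r_{A^{*}}(U)=m-\#U-r(E\setminus U)$.
\end{proof}

\begin{lemma}[$\VNC^{2}$]\label{vandermonde}
Let $x_{1},\ldots,x_{s}\in\QQ$ be distinct. If $\sum_{l}y_{l}x_{l}^{i}=0$ for all $0\leq i<s$, then $y_{1}=\cdots=y_{s}=0$.
\end{lemma}

\begin{proof}
Fix $l_{0}$, and combine the $s$ equations using the coefficients of the polynomial $\prod_{l\neq l_{0}}(X-x_{l})$. Substitution commutes with iterated products \cite[\S5]{KK}, so the result is $y_{l_{0}}\prod_{l\neq l_{0}}(x_{l_{0}}-x_{l})=0$.
\end{proof}

In particular, $U\mapsto\min\{\#U,d\}$ is the rank function of the matrix $(e^{i})_{0\leq i<d,\,e\in E}$.

\section{A minimization principle in $\VNC^{2}$}\label{criterion}
In this section, we show that $\VNC^{2}$ can optimize certain functions over all subsets of $E$.

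\begin{defn}
A \emph{rank system} $\mathcal{A}$ on $E=[m]$ consists of a list $A_{1},\ldots,A_{k}$ of matrices with columns indexed by $E$, and numbers $c(e)\geq0$ for $e\in E$. For $S\subseteq E$, we put
\[\rho(S):=\sum_{j=1}^{k}r_{A_{j}}(S),\qquad\df(S):=c(S)-\rho(S).\]
\end{defn}

\begin{eg}
Let $E$ be one side of a bipartite graph, let the $A_{j}$ be the single rows of its biadjacency matrix, and let $c=\one_{E}$. Then $\rho(S)$ is the number of neighbours of $S$, and $\df(S)>0$ says that $S$ violates Hall's condition.
\end{eg}

\begin{defn}[$\VNC^{2}$]
Given a rank system $\mathcal{A}$, put
\[C:=c(E),\qquad N:=mC+1,\qquad R:=N+m,\qquad o_{e}:=eNC.\]
For each $e\in E$, take $Nc(e)$ unknowns $u_{e,a}$, and let
\[P_{e}(X):=\sum_{o_{e}\leq a<o_{e}+Nc(e)}u_{e,a}X^{a},\qquad P(X):=[P_{1}(X),\ldots,P_{m}(X)]^{t}.\]
Let $L(\mathcal{A})$ be the following homogeneous linear system in the $u_{e,a}$:
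\[A_{j}\,P(2^{jR+b})=0\qquad(j\in[k],\ 0\leq b<R).\]
\end{defn}

The exponents are numbers, so the powers of $2$ are strings of polynomial length, and we can compute the matrix of $L(\mathcal{A})$. Note that different $P_{e}$ use disjoint ranges of exponents.

\begin{lemma}[$\VNC^{2}$]\label{complete}
If $\df(S)>0$ for some $S\subseteq E$, then $L(\mathcal{A})$ has a nonzero solution.
\end{lemma}

\begin{proof}
Set $P_{e}:=0$ for $e\notin S$, which leaves $Nc(S)$ unknowns. For each $j$, it suffices to satisfy the equations belonging to $r_{A_{j}}(S)$ rows which span the rows of $A_{j}|S$. The number of these equations is
\[R\rho(S)\leq(N+m)(c(S)-1)\leq Nc(S)-N+mC<Nc(S).\]
Now apply Theorem \ref{KKthm}.
\end{proof}

\begin{lemma}[$\VNC^{2}$]\label{sound}
Let $P$ be a nonzero solution of $L(\mathcal{A})$, and let $S:=\{e\mid P_{e}\neq0\}$. Then $\df(S)>0$.
\end{lemma}

\begin{proof}
Suppose $\rho(S)\geq c(S)$. Let $s:=\#S$, so that $1\leq s\leq m$. For $e\in S$, let $d_{e}:=\deg P_{e}$. These degrees are distinct, and $0\leq d_{e}-o_{e}<Nc(e)$.

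Below, $(j,b)$ ranges over the pairs with $j\in[k]$ and $0\leq b<N$. The $kN$ points $x_{jb}:=2^{jR+b}$ are distinct and nonzero. Let $B_{j}$ consist of $r_{A_{j}}(S)$ linearly independent rows of $A_{j}|S$. For each $(j,b)$, take a row $z_{jb}$ of $r_{A_{j}}(S)$ new unknowns, and put
\[y_{jb}:=z_{jb}B_{j},\qquad\mu_{e}(a):=\sum_{j,b}y_{jb}(e)\,x_{jb}^{a}\quad(e\in S).\]
Consider the equations
\[\mu_{e}(a)=0\qquad(e\in S,\ o_{e}\leq a<d_{e}).\]
There are fewer than $Nc(S)$ of them, and there are $N\rho(S)\geq Nc(S)$ unknowns. Fix a nonzero solution. Since the rows of each $B_{j}$ are independent, some $y_{jb}$ is nonzero.

For $0\leq i<s$ we have $b+i<R$, and therefore $A_{j}P(2^{i}x_{jb})=0$. As $y_{jb}$ is a combination of the rows of $A_{j}|S$, it follows that $\sum_{e\in S}y_{jb}(e)P_{e}(2^{i}x_{jb})=0$. Multiplying by $x_{jb}^{h}$ and summing over $(j,b)$, we obtain
\begin{equation}\label{recurrence}
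\sum_{e\in S}\ \sum_{a=o_{e}}^{d_{e}}u_{e,a}\,2^{ia}\,\mu_{e}(a+h)=0\qquad(0\leq i<s,\ h\geq0).
\end{equation}

We show by $\Sigma^{B}_{0}$-induction on $h$ that
\begin{equation}\label{vanishing}
\mu_{e}(a)=0\qquad(e\in S,\ o_{e}\leq a<d_{e}+h).
\end{equation}
The case $h=0$ holds by the choice of the $z_{jb}$. If (\ref{vanishing}) holds for $h$, then only the terms with $a=d_{e}$ survive in (\ref{recurrence}), and we get
\[\sum_{e\in S}\bigl(u_{e,d_{e}}\,\mu_{e}(d_{e}+h)\bigr)(2^{d_{e}})^{i}=0\qquad(0\leq i<s).\]
The $2^{d_{e}}$ are distinct and $u_{e,d_{e}}\neq0$. By Lemma \ref{vandermonde}, $\mu_{e}(d_{e}+h)=0$ for all $e\in S$, which completes the induction.

Taking $h=kN$ in (\ref{vanishing}), we have for each $e\in S$
\[\sum_{j,b}\bigl(y_{jb}(e)\,x_{jb}^{o_{e}}\bigr)x_{jb}^{i}=0\qquad(0\leq i<kN).\]
By Lemma \ref{vandermonde} again, every $y_{jb}$ is zero, a contradiction.
\end{proof}

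\begin{thm}[$\VNC^{2}$]\label{maxdef}
Given a rank system, we can compute $S\subseteq E$ such that $\df(S')\leq\df(S)$ for all $S'\subseteq E$.
\end{thm}

\begin{proof}
Let $\mathcal{A}_{d}$ be the system with $d$ additional matrices, each of which is the single row $[1,\ldots,1]$. This lowers $\df(S)$ by $d$ for every nonempty $S$. Let $\varphi(d)$ say that $L(\mathcal{A}_{d})$ has a nonzero solution. By Theorem \ref{KKthm}, $\varphi$ is equivalent to a $\Sigma^{B}_{0}$-formula. By Lemmas \ref{complete} and \ref{sound},
\[\varphi(d)\leftrightarrow\exists S'\subseteq E.\ \df(S')>d.\]
If $\varphi(0)$ fails, output $\emptyset$. Otherwise, as $\varphi(C)$ fails, take the least $d$ with $\lnot\varphi(d+1)$. Compute a nonzero solution of $L(\mathcal{A}_{d})$, and output the set $S$ of Lemma \ref{sound}. Then $\df(S)\geq d+1\geq\df(S')$ for all $S'$.
\end{proof}

\begin{defn}
A \emph{rank form} on $E$ is a function presented as
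\[f(S)=\sum_{j}r_{A_{j}}(S)+\sum_{j}r_{A'_{j}}(E\setminus S)+\sum_{e\in S}a_{e}\]
by two lists of matrices and signed numbers $a_{e}$.
\end{defn}

The sum of a list of rank forms is a rank form. In particular, we may multiply a rank form by a number. For $x\neq y$, the indicator of ``$x\in S$ and $y\notin S$'' is a rank form: it is $r_{A}(S)-\one_{S}(y)$, where $A$ is the row $\one_{\{x,y\}}$.

\begin{cor}[$\VNC^{2}$]\label{minimize}
Given a rank form $f$, we can compute $S$ such that $f(S)\leq f(S')$ for all $S'\subseteq E$. Hence ``$\forall S\subseteq E.\ f(S)\geq n$'' is equivalent to a $\Sigma^{B}_{0}$-formula.
\end{cor}

\begin{proof}
By Lemma \ref{minors}, $r_{A}(E\setminus S)$ differs from $r_{A^{*}}(S)-\#S$ by a constant, so we may assume that the second sum is empty. A term with $a_{e}>0$ can be replaced by $a_{e}$ matrices, each equal to the row $\one_{\{e\}}$. Then $f=-\df$ for a rank system, and Theorem \ref{maxdef} applies.
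\end{proof}

\begin{eg}\label{cover}
Let $E$ be the edge set of a bipartite graph, and let $r_{1}(U)$ and $r_{2}(U)$ count the left and the right endpoints of the edges in $U$. These are the rank functions of the two incidence matrices. The left endpoints of $U$ and the right endpoints of $E\setminus U$ form a vertex cover of size $r_{1}(U)+r_{2}(E\setminus U)$, and every vertex cover contains one of this form. So $\VNC^{2}$ proves that a minimum vertex cover exists.

Similarly, the capacity of the arcs leaving a vertex set $S$ in a network is a rank form. Adding a large multiple of $\one_{S}(t)-\one_{S}(s)$, we see that $\VNC^{2}$ proves that a minimum $s$-$t$ cut exists.
\end{eg}

\section{Weight splitting in $\VNC^{2}$}\label{splitting}
We now introduce the Hall-type condition for two rank functions, and an operation which preserves it.

\begin{defn}
A pair $(r_{1},r_{2})$ of rank functions on $E$ is \emph{admissible} (of rank $n$) if $r_{1}(E)=r_{2}(E)=n$ and
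\[r_{1}(U)+r_{2}(E\setminus U)\geq n\qquad\mbox{for all }U\subseteq E.\]
\end{defn}

By Corollary \ref{minimize}, admissibility is a $\Sigma^{B}_{0}$-property.

\begin{defn}
Let $r$ be a rank function, and let $p$ assign a number to each $e\in E$. We write $\{p>t\}$ for $\{e\in E\mid p(e)>t\}$, and so on. Put
\begin{align*}
\hat r(p)&:=\sum_{t\geq0}r(\{p>t\}),\\
r^{p}(U)&:=\sum_{t\geq0}\Bigl(r\bigl(\{p>t\}\cup(U\cap\{p=t\})\bigr)-r(\{p>t\})\Bigr).
\end{align*}
The terms with $t>\max p$ vanish. For two such functions $\pi$ and $p$, let $(\pi*p)(e)$ be the number of $f\in E$ such that $(\pi(f),p(f))$ is lexicographically smaller than $(\pi(e),p(e))$.
\end{defn}

\begin{lemma}[$\VNC^{2}$]\label{levels}
Let $r=r_{A}$.
\begin{enumerate}
\item\label{islinear} We can compute a matrix whose rank function is $r^{p}$.
\item\label{additive} $r^{p}(U)=\sum_{t}r^{p}(U\cap\{p=t\})$ and $r^{p}(U)\leq r(U)$.
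\item\label{upper} $r^{p}(\{p\geq a\})=r(\{p\geq a\})$ and $r^{p}(\{p<a\})=r(E)-r(\{p\geq a\})$. In particular, $r^{p}(E)=r(E)$.
\item\label{derivative} $\hat r(p+\one_{U})=\hat r(p)+r^{p}(U)$.
\item\label{compose} $(r^{\pi})^{p}=r^{\pi*p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{islinear}). Take the block diagonal matrix with blocks $(A/\{p>t\})|\{p=t\}$.

(\ref{additive}). The equality is clear. By (\ref{submodular}), the $t$-th term of $r^{p}(U)$ is at most $r(U\cap\{p\geq t\})-r(U\cap\{p>t\})$, and these bounds sum to $r(U)$.

(\ref{upper}). The sums telescope.

(\ref{derivative}). We have $\{p+\one_{U}>t\}=\{p>t\}\cup(U\cap\{p=t\})$.

(\ref{compose}). Let $E_{at}:=\{\pi=a\}\cap\{p=t\}$ and $Z_{at}:=\{\pi>a\}\cup(\{\pi=a\}\cap\{p>t\})$. Expanding the definition twice gives
\[(r^{\pi})^{p}(U)=\sum_{a,t}\bigl(r(Z_{at}\cup(U\cap E_{at}))-r(Z_{at})\bigr).\]
The nonempty $E_{at}$ are the fibres of $\pi*p$, and $Z_{at}$ is the set where $\pi*p$ is larger than on $E_{at}$. So the sum is $r^{\pi*p}(U)$.
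\end{proof}

\begin{prop}[$\VNC^{2}$]\label{split}
Let $(r_{1},r_{2})$ be admissible, and let $w$ assign a number to each $e\in E$. We can compute a number $K$ and functions $p,q\geq0$ such that
\[p(e)+q(e)=K+w(e)\qquad(e\in E)\]
and $(r_{1}^{p},r_{2}^{q})$ is admissible.
\end{prop}

\begin{proof}
Let $n$ be the rank, $W:=\max w$, and $K:=m(W+1)$. Call $(p,q)$ a \emph{splitting} if $p,q\geq0$ and $p+q=K+w$. We first compute a splitting which minimizes
\[\hat r_{1}(p)+\hat r_{2}(q)\]
and, subject to this, minimizes $p(E)$.

Let $\widehat E:=\{(e,t)\mid e\in E,\ 0\leq t<K+w(e)\}$. For $S\subseteq\widehat E$, put
\begin{align*}
\Phi(S):={}&\sum_{t<K+W}r_{1}\bigl(\{e\mid(e,t)\in S\}\bigr)\\
&+\sum_{t<K+W}r_{2}\bigl(\{e\mid(e,K+w(e)-1-t)\in\widehat E\setminus S\}\bigr),\\
v(S):={}&\#\{(e,t)\in\widehat E\mid(e,t+1)\in S,\ (e,t)\notin S\}.
\end{align*}
Both are rank forms on $\widehat E$: for each term of $\Phi$, place the given columns at the indicated positions and zero columns elsewhere. The sets with $v(S)=0$ are exactly the sets $S_{p}:=\{(e,t)\mid t<p(e)\}$ for splittings $(p,q)$. For them,
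\[\Phi(S_{p})=\hat r_{1}(p)+\hat r_{2}(q),\qquad\#S_{p}=p(E).\]
Let $D:=\#\widehat E+1$. Since $0\leq\Phi(S)<D$ and $\#S<D$, a minimizer of the rank form $D^{2}v(S)+D\Phi(S)+\#S$ minimizes $(v(S),\Phi(S),\#S)$ lexicographically. So Corollary \ref{minimize} gives the required splitting $(p,q)$.

Next, we show that $q(e)\geq1$ for all $e$. Otherwise some value of $p$ is at least $K$. Then one of the $m$ disjoint intervals
\[[a,a+W]\qquad(a=0,\ W+1,\ \ldots,\ (m-1)(W+1))\]
contains no value of $p$. For this $a$, the set $U:=\{p\geq a\}=\{p>a+W\}$ is nonempty, and $(p',q'):=(p-\one_{U},q+\one_{U})$ is a splitting. We have $U=\{p'\geq a\}$. We also have $U=\{q<K-a\}$, because $q\leq K-a-1$ on $U$ and $q\geq K-a+1$ outside $U$. By Lemma \ref{levels} (\ref{upper}) and (\ref{derivative}),
\[\hat r_{1}(p')=\hat r_{1}(p)-r_{1}(U),\qquad\hat r_{2}(q')=\hat r_{2}(q)+n-r_{2}(E\setminus U).\]
By admissibility, $\hat r_{1}(p')+\hat r_{2}(q')\leq\hat r_{1}(p)+\hat r_{2}(q)$. Since $p'(E)<p(E)$, this contradicts the choice of $(p,q)$.

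Now let $U\subseteq E$ be arbitrary. As $q\geq1$, the pair $(p+\one_{U},q-\one_{U})$ is a splitting. Applying Lemma \ref{levels} (\ref{derivative}) to both sides of $(q-\one_{U})+\one_{E}=q+\one_{E\setminus U}$, we get
\[\hat r_{2}(q-\one_{U})+n=\hat r_{2}(q)+r_{2}^{q}(E\setminus U).\]
Therefore, by minimality,
\begin{align*}
0&\leq\hat r_{1}(p+\one_{U})+\hat r_{2}(q-\one_{U})-\hat r_{1}(p)-\hat r_{2}(q)\\
&=r_{1}^{p}(U)+r_{2}^{q}(E\setminus U)-n.
\end{align*}
Since $r_{1}^{p}(E)=r_{2}^{q}(E)=n$, the pair $(r_{1}^{p},r_{2}^{q})$ is admissible.
\end{proof}

\section{Common bases and the intersection theorem}\label{bases}
For $\pi,\sigma\colon E\to\{0,\ldots,m-1\}$, let $H(\pi,\sigma)$ be the bipartite multigraph in which the edge $e\in E$ joins the left vertex $\pi(e)$ to the right vertex $\sigma(e)$. Our aim is to make this graph a forest while $(r_{1}^{\pi},r_{2}^{\sigma})$ stays admissible.

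A \emph{closed trail} is a nonempty closed walk without repeated edges. Two parallel edges form a cycle of length $2$. The \emph{vector} of a closed trail is the nonzero $z\in\{0,\pm1\}^{E}$ which is $1$ on the edges traversed from left to right, $-1$ on those traversed from right to left, and $0$ elsewhere. ``There is no cycle of length $\leq\ell$'' is a $\Sigma^{B}_{0}$-property: it says that, after deleting any edge, its endpoints are at distance at least $\ell$.

\subsection{Weights for short cycles}
The weights in the next lemma are those of \cite{FKS}. The estimate is adapted from Nair \cite{Nair}, and lets us avoid any facts about primes.

\begin{lemma}[$\VNC^{2}$]\label{hash}
Given nonzero $z_{1},\ldots,z_{Q}\in\{0,\pm1\}^{E}$, we can compute numbers $w(e)$ $(e\in E)$ such that $z_{i}\cdot w\neq0$ for all $i\in[Q]$.
\end{lemma}

\begin{proof}
Let $Z_{i}$ be the absolute value of $\sum_{e}z_{i}(e)2^{e}$, so that $0<Z_{i}<2^{m+1}$. Put $Z:=\prod_{i}Z_{i}$ and $a:=(m+1)Q+1$. Then $0<Z<2^{a}$. By Pascal's rule and $\Sigma^{B}_{0}$-induction on $h\leq a$,
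\[\sum_{i=0}^{h}\frac{(-1)^{i}}{x+i}\binom{h}{i}=\frac{h!}{x(x+1)\cdots(x+h)}\qquad(1\leq x\leq2a+1-h).\]
For $h=a$ and $x=a+1$, the right-hand side is positive and at most $\prod_{i=1}^{a}i/(a+i)\leq2^{-a}$. So $Z$ times the left-hand side is not an integer. Hence some $j$ with $a+1\leq j\leq2a+1$ does not divide $Z$. Take the least such $j$, and put $w(e):=2^{e}\bmod j$. Then $z_{i}\cdot w\equiv\pm Z_{i}\not\equiv0\pmod j$.
\end{proof}

\begin{lemma}[$\VNC^{2}$]\label{shortcycles}
Suppose that $H(\pi,\sigma)$ has no cycle of length $\leq\ell$, where $\ell\geq1$. We can compute $w$ such that $z\cdot w\neq0$ for the vector $z$ of every closed trail of length $\leq2\ell$.
\end{lemma}

\begin{proof}
Such a trail is a cycle. Otherwise it would split at a repeated vertex into two closed trails, and the shorter one would contain a cycle of length $\leq\ell$.

Let $h:=\lfloor\ell/2\rfloor$. Two vertices are joined by at most one path of length $\leq h$, since two such paths would give a cycle of length $\leq\ell$. So a path of length $\leq h$ is the shortest path which we compute from its endpoints.

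Since $2\ell\leq4(h+1)$, a cycle of length $\leq2\ell$ can be cut into at most four consecutive pieces, each consisting of a directed edge followed by a path of length $\leq h$. The cycle, and hence its vector, is computed from these directed edges. Run this computation on all sequences of at most four directed edges, keep the results which are nonzero vectors in $\{0,\pm1\}^{E}$, and apply Lemma \ref{hash} to the list.
\end{proof}

\begin{prop}[$\VNC^{2}$]\label{round}
Suppose that $(r_{1}^{\pi},r_{2}^{\sigma})$ is admissible and that $H(\pi,\sigma)$ has no cycle of length $\leq\ell$, where $\ell\geq1$. We can compute $\pi',\sigma'\colon E\to\{0,\ldots,m-1\}$ such that $(r_{1}^{\pi'},r_{2}^{\sigma'})$ is admissible and $H(\pi',\sigma')$ has no cycle of length $\leq2\ell$.
\end{prop}

\begin{proof}
Take $w$ from Lemma \ref{shortcycles}. By Lemma \ref{levels} (\ref{islinear}), Proposition \ref{split} applies to $(r_{1}^{\pi},r_{2}^{\sigma})$ and $w$, and gives $K,p,q$. Put $\pi':=\pi*p$ and $\sigma':=\sigma*q$. The new pair is admissible by Lemma \ref{levels} (\ref{compose}).

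Let $z$ be the vector of a cycle of length $\leq2\ell$ in $H(\pi',\sigma')$. The entries of $z$ sum to zero over the edges at each vertex. The function $p$ is constant on the edges at each left vertex, and $q$ on those at each right vertex. Hence $z\cdot p=z\cdot q=z\cdot\one_{E}=0$, and so $z\cdot w=0$.

On the other hand, edges with a common left (right) endpoint in $H(\pi',\sigma')$ have a common left (right) endpoint in $H(\pi,\sigma)$. So the same edges form a closed trail in $H(\pi,\sigma)$ with the same vector $z$. This contradicts the choice of $w$.
\end{proof}

\subsection{The case of a forest}

\begin{prop}[$\VNC^{2}$]\label{forest}
Suppose that $(r_{1}^{\pi},r_{2}^{\sigma})$ is admissible and that $H:=H(\pi,\sigma)$ has no cycle. Then we can compute a common base of $r_{1}$ and $r_{2}$.
\end{prop}

\begin{proof}
Let $s_{1}:=r_{1}^{\pi}$ and $s_{2}:=r_{2}^{\sigma}$, and let $n$ be the rank. Let $E_{v}$ be the set of edges at a vertex $v$. By Lemma \ref{levels} (\ref{additive}),
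\begin{equation}\label{local}
s_{1}(U)=\sum_{v\ \mathrm{left}}s_{1}(U\cap E_{v}),\qquad s_{2}(U)=\sum_{v\ \mathrm{right}}s_{2}(U\cap E_{v}).
\end{equation}
Put $b(v):=s_{1}(E_{v})$ for left vertices and $b(v):=-s_{2}(E_{v})$ for right vertices.

If $Y$ is a connected component with edge set $U$, then (\ref{local}) gives $s_{1}(U)+s_{2}(E\setminus U)=n+b(Y)$, so $b(Y)\geq0$. The sum of $b$ over all vertices is $n-n=0$. Hence $b(Y)=0$ for every component.

For $e\in E$, let $L_{e}$ and $R_{e}$ be the components of $H-e$ containing the left and the right endpoint of $e$. They partition a component of $H$, so we may put
\[x(e):=b(L_{e})=-b(R_{e}).\]

Let $v$ be a left vertex. The sets $R_{e}$ $(e\in E_{v})$ and $\{v\}$ partition the component of $v$, and therefore
\begin{equation}\label{tight}
x(E_{v})=s_{1}(E_{v}).
\end{equation}
For $V\subseteq E_{v}$, let $Y:=\bigcup_{e\in V}R_{e}$, and let $U$ consist of $V$ and the edges inside $Y$. Then $U$ contains all edges at the vertices of $Y$, exactly the edges $V$ at $v$, and no edge at any other vertex. By (\ref{local}),
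\[n\leq s_{1}(U)+s_{2}(E\setminus U)=n+s_{1}(V)+b(Y)=n+s_{1}(V)-x(V).\]
Thus $x(V)\leq s_{1}(V)$.

For a right vertex $v$ and $V\subseteq E_{v}$, let $Y:=\bigcup_{e\in V}L_{e}$, and define $U$ in the same way. Then
\[n\leq s_{1}(E\setminus U)+s_{2}(U)=n+s_{2}(V)-b(Y),\]
and thus $x(V)\leq s_{2}(V)$.

If $v$ is the left endpoint of $e$, then $x(e)\leq s_{1}(\{e\})\leq1$, and (\ref{tight}) gives
\[x(e)=s_{1}(E_{v})-x(E_{v}\setminus\{e\})\geq s_{1}(E_{v})-s_{1}(E_{v}\setminus\{e\})\geq0.\]
As $x$ is integral, $x=\one_{B}$ for a set $B$. By (\ref{tight}) and (\ref{local}), $\#B=n$. Taking $V=B\cap E_{v}$ in the inequalities above and summing, we get $s_{i}(B)\geq n$ for $i=1,2$. Finally, $r_{i}(B)\geq s_{i}(B)$ and $r_{i}(E)=n$ by Lemma \ref{levels}. So $B$ is a common base.
\end{proof}

\subsection{The intersection theorem}

\begin{thm}[$\VNC^{3}$]\label{commonbase}
Every admissible pair $(r_{1},r_{2})$ has a common base.
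\end{thm}

\begin{proof}
Let $\pi_{0}=\sigma_{0}=0$. Then $(r_{1}^{\pi_{0}},r_{2}^{\sigma_{0}})=(r_{1},r_{2})$, and $H(\pi_{0},\sigma_{0})$ has no cycle of length $1$. For $i<|m|$, obtain $(\pi_{i+1},\sigma_{i+1})$ from $(\pi_{i},\sigma_{i})$ by Proposition \ref{round} with $\ell=2^{i}$.

Each round starts again from the original two matrices. Only the pair $(\pi_{i},\sigma_{i})$ is passed on, and it is coded by a string whose length is bounded independently of $i$. So the sequence exists by Lemma \ref{iteration}.

The statement ``$(r_{1}^{\pi_{i}},r_{2}^{\sigma_{i}})$ is admissible and $H(\pi_{i},\sigma_{i})$ has no cycle of length $\leq2^{i}$'' is $\Sigma^{B}_{0}$ by Corollary \ref{minimize}. By induction, it holds for $i=|m|$. Since $2^{|m|}>m$, the last graph has no cycle, and Proposition \ref{forest} applies.
\end{proof}

\begin{thm}[$\VNC^{3}$]\label{edmonds}
For any rank functions $r_{1},r_{2}$ on $E$, there exist a set $I$ independent for both and a set $U\subseteq E$ such that
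\[\#I=r_{1}(U)+r_{2}(E\setminus U).\]
\end{thm}

\begin{proof}
By Corollary \ref{minimize}, the right-hand side attains a minimum $\nu$. Let $n_{i}:=r_{i}(E)$, so that $\nu\leq n_{1},n_{2}$. We regard a subset of three disjoint copies of $E$ as a triple $(U,U_{1},U_{2})$, and put
\begin{align*}
r_{1}'(U,U_{1},U_{2})&:=r_{1}(U\cup U_{1})+\min\{\#U_{2},n_{2}-\nu\},\\
r_{2}'(U,U_{1},U_{2})&:=r_{2}(U\cup U_{2})+\min\{\#U_{1},n_{1}-\nu\}.
\end{align*}
These are rank functions: repeat the given columns and add a Vandermonde block. Both take the value $n:=n_{1}+n_{2}-\nu$ on the whole set.

Write $\overline{U}$ for $E\setminus U$. By (\ref{submodular}), we have $r_{1}(U_{1})+\#\overline{U_{1}}\geq n_{1}$ and $r_{2}(\overline{U_{2}})+\#U_{2}\geq n_{2}$. Hence
\begin{align*}
r_{1}(U\cup U_{1})+\min\{\#\overline{U_{1}},n_{1}-\nu\}&\geq n_{1}-\nu+\min\{\nu,r_{1}(U)\},\\
r_{2}(\overline{U}\cup\overline{U_{2}})+\min\{\#U_{2},n_{2}-\nu\}&\geq n_{2}-\nu+\min\{\nu,r_{2}(\overline{U})\}.
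\end{align*}
The two minima on the right add up to at least $\nu$. Adding the inequalities, we see that $(r_{1}',r_{2}')$ is admissible.

Let $(I,I_{1},I_{2})$ be a common base. As it is a base for $r_{1}'$, we have $\#I_{2}=n_{2}-\nu$, and likewise $\#I_{1}=n_{1}-\nu$. Therefore $\#I=\nu$, and $I$ is independent for both $r_{1}$ and $r_{2}$.
\end{proof}

\begin{thm}[$\VNC^{3}$]\label{frank}
Let $(r_{1},r_{2})$ be admissible, and let $w$ assign a number to each $e\in E$. There exist a common base $B$ and $K,p,q$ with $p+q=K+w$, such that $B$ maximizes $p$ among the bases for $r_{1}$ and maximizes $q$ among the bases for $r_{2}$. In particular, $B$ maximizes $w$ among the common bases.
\end{thm}

\begin{proof}
Let $n$ be the rank. Take $K,p,q$ from Proposition \ref{split}, and let $B$ be a common base of $r_{1}^{p}$ and $r_{2}^{q}$. By Lemma \ref{levels}, it is a common base of $r_{1}$ and $r_{2}$, and
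\[\#(B\cap\{p\leq t\})\leq r_{1}^{p}(\{p\leq t\})=n-r_{1}(\{p>t\}).\]
So, for every base $B'$ for $r_{1}$,
\[\#(B\cap\{p>t\})\geq r_{1}(\{p>t\})\geq\#(B'\cap\{p>t\}).\]
Summing over $t$ gives $p(B)\geq p(B')$. The same argument applies to $q$.
\end{proof}

\section{Some min-max theorems provable in $\VNC^{3}$}\label{applications}

\begin{thm}\label{classical}
$\VNC^{3}$ proves the following, where weights and capacities are numbers.
\begin{enumerate}
\item\label{konig} (K\"onig) Every bipartite graph has a matching and a vertex cover of the same size.
\item\label{hall} (Hall) If every set $S$ of left vertices of a bipartite graph has at least $\#S$ neighbours, then some matching covers all the left vertices.
\item\label{egervary} (Egerv\'ary) If a bipartite graph with edge weights $w$ has a perfect matching, then there are a perfect matching $B$ and signed numbers $y_{v}$ such that $y_{u}+y_{v}\geq w(uv)$ for every edge $uv$, with equality on $B$.
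\item\label{dilworth} (Dilworth) Every finite partial order has an antichain and a partition into as many chains as the antichain has elements.
\item\label{menger} (Menger) For disjoint vertex sets $S,T$ of a digraph, there are a vertex set $X$ meeting all $S$-$T$ paths and $\#X$ vertex-disjoint $S$-$T$ paths.
\item\label{flow} (Max-flow min-cut) Every network has an integral $s$-$t$ flow and an $s$-$t$ cut of the same value.
\end{enumerate}
\end{thm}

\begin{proof}
In (\ref{dilworth})--(\ref{flow}), the easy inequality between the two sides is a counting argument, so we prove only the other one.

(\ref{konig}). Apply Theorem \ref{edmonds} to the rank functions of Example \ref{cover}. Their common independent sets are the matchings.

(\ref{hall}). Let $L$ be the left side, and take a matching $I$ and a cover $C$ as in (\ref{konig}). The neighbours of $L\setminus C$ lie in $C\setminus L$. Hence $\#(C\setminus L)\geq\#(L\setminus C)$, and $\#I=\#C\geq\#L$.

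(\ref{egervary}). Since there is a perfect matching, the pair of Example \ref{cover} is admissible, and its common bases are the perfect matchings. Take $B,K,p,q$ from Theorem \ref{frank}. A base for $r_{1}$ is a choice of one edge at each left vertex $u$, so the edge of $B$ at $u$ maximizes $p$ among the edges at $u$. The same holds for $q$ at each right vertex $v$. Put $y_{u}:=\max_{e\ni u}p(e)-K$ and $y_{v}:=\max_{e\ni v}q(e)$.

(\ref{dilworth}). Let the order have $n$ elements. Take a left copy $v'$ and a right copy $v''$ of each element, and join $u'$ to $v''$ when $u<v$. Take $I$ and $C$ as in (\ref{konig}). The arcs $u\to v$ with $u'v''\in I$ partition the elements into $n-\#I$ paths, which we compute by reachability. Each path is a chain. The elements with neither copy in $C$ form an antichain of size at least $n-\#C$.

(\ref{menger}). Let $Z$ be the set of vertices outside $S\cup T$. Take left copies $v'$ for $v\in S\cup Z$ and right copies $v''$ for $v\in Z\cup T$. Join $u'$ to $v''$ if $u\to v$ is an arc or $u=v\in Z$. Take $I$ and $C$ as in (\ref{konig}).

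Regard $I$ as an injection from some $D\subseteq S\cup Z$ into $Z\cup T$. Following it from the vertices of $S\cap D$, we compute vertex-disjoint paths, each ending in $T$ or in $Z\setminus D$. So at least $\#(S\cap D)-\#(Z\setminus D)=\#I-\#Z$ of them end in $T$.

Let $X$ be the set of vertices all of whose copies are in $C$. Each $v\in Z$ has at least one copy in $C$, so $\#X=\#C-\#Z$. Suppose that an $S$-$T$ path $v_{0},\ldots,v_{k}$ avoids $X$. Passing to a subpath, we may assume that its inner vertices lie in $Z$. Then $v_{0}'\notin C$. If $v_{i}'\notin C$, then $v_{i+1}''\in C$, and hence $v_{i+1}'\notin C$ when $i+1<k$. By induction $v_{k}''\in C$, that is, $v_{k}\in X$, a contradiction.

(\ref{flow}). Subdivide any arc from $s$ to $t$, and replace each arc of capacity $c$ by $c$ parallel arcs. Form the digraph whose vertices are these arcs, in which each arc points to the arcs leaving its head. Apply (\ref{menger}) to the arcs leaving $s$ and the arcs entering $t$. The paths give a flow of value $\#X$. The vertices reachable from $s$ without using $X$ give a cut of capacity at most $\#X$.
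\end{proof}

We turn to propositional proofs. We use the standard translation (see \cite{CN,Krajicek}, and \cite{TC,GGLST} for its use with $\VNC^{2}$). Once the lengths of the inputs are fixed, each bit of a term of $\overline{\VNC^{k}}$ is expressed by a formula of polylogarithmic depth. A $\Sigma^{B}_{0}$-theorem of $\overline{\VNC^{k}}$ then becomes a family of tautologies with Frege proofs of size $2^{(\log n)^{O(1)}}$.

\begin{cor}\label{frege}
For each $n$, there are propositional formulae $M_{ij},C_{i},D_{j}$ in variables $x_{ij}$ $(i,j\in[n])$ such that the conjunction of the following has a Frege proof of size $2^{(\log n)^{O(1)}}$:
\begin{gather*}
M_{ij}\rightarrow x_{ij},\qquad\lnot(M_{ij}\land M_{ij'}),\qquad\lnot(M_{ij}\land M_{i'j})\qquad(i\neq i',\ j\neq j'),\\
x_{ij}\rightarrow C_{i}\lor D_{j},\qquad M_{ij}\rightarrow\lnot(C_{i}\land D_{j}),\\
C_{i}\rightarrow\bigvee_{j}M_{ij},\qquad D_{j}\rightarrow\bigvee_{i}M_{ij}.
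\end{gather*}
That is, Frege proves in quasipolynomial size that $M$ and $(C,D)$ are a matching and a vertex cover of the same size in the graph $x$.

The same size bound holds for the other statements of Theorems \ref{edmonds} and \ref{classical}, with their witnesses given by formulae. It also holds for every $\Sigma^{B}_{0}$-statement which follows from these theorems over some $\VNC^{k}$.
\end{cor}

\begin{proof}
Each of the statements is equivalent to one of the form $\forall X\exists Y\varphi(X,Y)$, where $\varphi$ is $\Sigma^{B}_{0}$. (For Hall's theorem, $Y$ is a matching or a violating set.) For K\"onig's theorem, the displayed conditions follow by counting from the equality of the sizes. Since $\overline{\VNC^{3}}$ is universal and its symbols are closed under definition by cases, Herbrand's theorem gives a symbol $F$ such that it proves $\varphi(X,F(X))$. Translate this theorem. A statement as in the last assertion is itself provable in $\VNC^{\max\{k,3\}}$.
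\end{proof}

\begin{rmk}
Two of our restrictions are necessary under standard assumptions. First, the bound in Corollary \ref{frege} cannot be made polynomial unless $\mathbf{NL}$ has polynomial-size formulae. Indeed, $\bigwedge_{i}\bigvee_{j}M_{ij}$ decides bipartite perfect matching, which is $\mathbf{NL}$-hard \cite{CSV}. Second, maximum flow with binary capacities is $\mathbf{P}$-complete \cite{GSS}. By witnessing, no $\VNC^{k}$ proves Theorem \ref{classical} (\ref{flow}) for binary capacities unless $\mathbf{P}=\NC$.
\end{rmk}

\section{Open questions}\label{open}
The only step of our proof which leaves $\VNC^{2}$ is the iteration in Theorem \ref{commonbase}.

\begin{question}
Does $\VNC^{2}$ prove Hall's theorem?
\end{question}

By witnessing, a positive answer would include an $\mathbf{FNC}^{2}$ algorithm for finding a perfect matching in a bipartite graph.

Our method also depends on the dual problem being the minimization of a rank form. The Tutte--Berge formula counts odd components, and we do not know how to express it in this way.

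\begin{question}
Does Tutte's theorem on perfect matchings in general graphs have quasipolynomial-size Frege proofs in the sense of Corollary \ref{frege}? Is it provable in some $\VNC^{k}$?
\end{question}

\appendix
\section{A proof of Lemma \ref{iteration}}\label{appendix}
The function symbols of $\overline{\VNC^{2}}$ are generated from the circuit evaluation function by $\Sigma^{B}_{0}$-definitions and composition. We show by induction on this generation that, for each symbol, $\VNC^{2}$ proves the following: for every $N$, there is a circuit of fan-in two and depth $O(|N|^{2})$ which computes the symbol on all arguments of size at most $N$. Numbers are represented in unary.

Composition adds the depths. A $\Sigma^{B}_{0}$-definition runs the circuits already constructed in parallel, and adds depth $O(|N|)$ for its bounded quantifiers.

It remains to treat the evaluation function, whose input includes the wiring of a circuit with $O(|N|^{2})$ layers. Divide the layers into $O(|N|)$ blocks of at most $|N|$ consecutive layers. Unfold each gate into a binary tree reaching down to the bottom of its block. This tree has $O(N)$ nodes.

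The gate which labels a given node is found by following at most $|N|$ wires, and each lookup takes depth $O(|N|)$. The labels depend only on the wiring, so the labels for all the blocks are computed simultaneously in depth $O(|N|^{2})$. Given the labels and the values at the bottom of a block, we select the values of the leaves and evaluate the trees of that block in depth $O(|N|)$. The total depth is therefore $O(|N|^{2})$. By $\Sigma^{B}_{0}$-induction on the layer, every node receives the value of the gate which labels it. This completes the induction on symbols.

Now let $N$ bound $m,t$ and the lengths of $X_{0}$ and $Y$. Connect $|m|$ copies of the circuit for $F$ in series, passing on the first $t$ output bits of each copy. The result has depth $O(|N|^{3})$. Make it layered by inserting copying gates, and monotone by carrying each value together with its negation. The axiom of $\VNC^{3}$, applied to a suitable power of $N$, gives an evaluation of this circuit. Its restriction to each copy is an evaluation of the circuit for $F$, so the outputs of the copies form the required sequence.\qed

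\end{document}
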